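\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha}
\newcommand{\e}{\varepsilon}
\begin{document}

\begin{center}
{\Large\bf The Exact Range of BFKL Corrections to the\\ DLLA Limit in the Dipole Picture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf Abstract:}
In this work we determine how far the leading-logarithmic dipole BFKL equation with running coupling can depart from its DLLA limit. For sizes above $1/Q_0$ the dipole cross section is an arbitrary non-negative function of size and rapidity. We prove that at large $Q^2$ the relative correction to its DLLA evolution is at most $C[\alpha_s(Q^2)/\alpha_s(Q_0^2)]^3$ for every $x$, with an absolute constant $C$. At weak coupling we find the exact set of values that the correction to the evolution of $F_2$ can take at each $(x,Q^2)$. It is the interval from $0$ to $\gamma\chi(\gamma)-1$, where $\gamma$ is given explicitly. At the smallest $x$ it solves $\chi(\gamma)=4\ln2\;\alpha_s(Q_0^2)/\alpha_s(Q^2)$. The BFKL--DLLA transition can therefore be located without a model for the input.

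\section{Introduction}

The rise of the structure function $F_2$ at small $x$ can be described by the DGLAP equation \cite{dglap}, which sums logarithms of $Q^2$, or by the BFKL equation \cite{bfkl}, which sums logarithms of $1/x$. The two agree in the double leading logarithmic approximation (DLLA), which already accounts for much of the rise seen at HERA \cite{ball}. Any evidence for BFKL dynamics in $F_2$ must come from a departure from this limit. One therefore needs to know how large the departure can be.

Gay Ducati and Gon\c{c}alves \cite{gg} studied this question in the dipole picture \cite{nz,mueller}, following Navelet {\it et al.} \cite{navelet}. By comparing asymptotic formulae with H1 data they placed the transition at $Q^2\approx150$ GeV$^2$ for fixed coupling, and at $Q^2\le5$ GeV$^2$ for running coupling. They stressed that these values depend strongly on free parameters, and concluded that $F_2$ is a poor probe of the dynamics.

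The running coupling equation has been studied extensively. Nikolaev, Zakharov and Zoller \cite{nzz} found that its leading Regge solution also solves the DGLAP equation at small dipole sizes. They gave a line separating double logarithmic growth from power growth. Mueller \cite{ope} argued that infrared diffusion invalidates the operator product expansion when $\ln(1/x)$ exceeds a multiple of $\ln^3Q^2$. In moment space, however, the infrared dependence factorizes up to higher twists \cite{ck,thorne,abf}, as Ciafaloni, Colferai and Salam \cite{ccs} confirmed in solvable models and numerically. Semiclassical solutions are given in \cite{ccss,klr}. These ideas underlie the present resummed splitting functions \cite{bfs}, and resummation improves the fits to HERA data \cite{nnpdf}.

All these results concern moments, particular solutions, models or fitted inputs. To our knowledge none of them bounds the correction to the DLLA at a given $x$ for all inputs. Such a bound cannot be read from the splitting function. Its expansion contains all powers of $\alpha_s\ln(1/x)$, and at very small $x$ the effective splitting function can be dominated by non-perturbative terms \cite{ccs}.

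In this letter we prove such a bound and find its optimal form at weak coupling. The only property of the input that we use is positivity. The results are Eqs.~(\ref{main1}), (\ref{main2}), (\ref{allorders}) and (\ref{main3}). Section 2 presents the evolution equation and the estimates that its positive solutions obey. Section 3 applies them to the structure function. Section 4 collects the results and states their limitations.

\section{QCD dipole picture with running coupling}

In this section we derive three estimates for the dipole cross section $\sigma(Y,r)$, where $Y=\ln(x_0/x)$. Its evolution is given by \cite{mueller,nzz}
\begin{equation}
\partial_Y\sigma(r)=\frac{\ab}{2\pi}\int d^2r_1\,\frac{r^2}{r_1^2r_2^2}\,[\sigma(r_1)+\sigma(r_2)-\sigma(r)]\,,
\label{dip}
\end{equation}
with $\vec r_2=\vec r-\vec r_1$. We use the one-loop coupling of the parent dipole, $\ab=N_c\alpha_s/\pi=1/(bt)$, with $t=\ln(1/r^2\Lambda^2)$. We impose (\ref{dip}) only for $t>t_0=\ln(Q_0^2/\Lambda^2)$, and we assume $t_0\ge1$. Set
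\[
\sigma=r^2u\,,\qquad y=\ab(t_0)Y\,,\qquad \e(t)=t_0/t\,,\qquad U(y,t)=\int_{-\infty}^tu(y,t')\,dt'\,.
\]
After the angular integration (\ref{dip}) becomes
\begin{equation}
\partial_yu=\e\,(U+Lu)\,,\qquad
Lu(t)=\int_0^\infty ds\,\nu(s)\,[u(t+s)+u(t-s)-2u(t)]\,,
\label{eq}
\end{equation}
where $\nu(s)=1/(e^s-1)$. On $e^{\gamma t}$ the operator $L$ has the eigenvalue $\ell(\gamma)=2\sum_{j\ge1}\zeta(2j+1)\gamma^{2j}$. The full eigenvalue is
\[
\chi(\gamma)=1/\gamma+\ell(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)\,,
\]
with minimum $\chi_0=\chi(1/2)=4\ln2$. The DLLA is obtained by dropping $L$. Where $U>0$, the relative BFKL correction is thus $\Delta=Lu/U$:
\begin{equation}
\partial_Y\partial_tU=\ab\,(1+\Delta)\,U\,.
\label{Delta}
\end{equation}

We call $u$ {\it admissible} if the following conditions hold.
\begin{itemize}
\item $u$ is non-negative and continuous, and $U$ is finite and continuous.
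\item For $t>t_0$, $u$ solves (\ref{eq}) and $u(0,t)=0$.
\item For $t>t_0$, all $t$ derivatives of $u$ are continuous. They are $O(e^{t/2})$ at large $t$, locally uniformly in $y$.
\end{itemize}
The function $u(y,t)$ for $t\le t_0$ is the input. It obeys no equation, so any infrared coupling or soft interaction is allowed there.

We write $U_k=\partial_t^kU$ and
\[
J_\omega f(y)=\int_0^ye^{\omega(y-y')}f(y')\,dy'\,,\qquad J=J_0\,.
\]
If $u$ is admissible, so is $J_\omega u$. Unless stated otherwise, the positive constants $c$, $C$ and $T$ never depend on $t_0$, on $y$ or on the solution. They may depend on the other parameters fixed in each step.

\medskip\noindent{\it Comparison principle.}
Let $\tau\ge t_0$. Let $p(y,t)$ be continuous, differentiable with continuous derivatives for $t>\tau$, and $O(e^{2t/3})$ at large $t$. Assume that $p\le0$ at $y=0$ and for $t\le\tau$. Assume also that for $t>\tau$
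\begin{equation}
\partial_yp\le\e Lp\qquad\text{or}\qquad \partial_yp\le\e\Big(\int_{-\infty}^tp+Lp\Big)\,.
\label{comp}
\end{equation}
Then $p\le0$ everywhere. Otherwise, for small $\delta>0$, the function $p-\delta e^{5y+3t/4}$ would reach zero for a first time at some $t>\tau$. There its $y$ derivative is non-negative, while the operators in (\ref{comp}) give a non-positive result on it. This is impossible, since $\e\le1$ and $\chi(3/4)<5$.

We will localize with a smooth step $\theta$ of fixed shape, which rises from $0$ at $\tau>t_0$ to $1$ at $\tau+1$. For $t>\tau$ the function $v=\theta u$ obeys
\begin{equation}
\partial_yv=\e\,(\theta U+Lv+R)\,,\qquad R=\int dt'\,\nu(|t-t'|)\,[\theta(t)-\theta(t')]\,u(t')\,.
\label{cut}
\end{equation}
The kernel of $R$ is $O(e^{-|t-t'|})$. It vanishes when $t,t'\ge\tau+1$ and is non-positive when $t'>t$. Hence, for $t>\tau$,
\begin{equation}
|R|\le Ce^{\tau-t}M_\tau\,,\qquad R\le C\,U(y,\tau+1)\,,
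\label{R}
\end{equation}
where $M_\tau=\int\min(1,e^{\tau-t'})\,u\,dt'=\int_0^\infty e^{-s}U(y,\tau+s)\,ds$.

\medskip\noindent{\it Growth with rapidity.}
We first show that the growth generated near $t_0$ is inherited by all larger scales. We begin with the test function method of Kaplan \cite{kaplan}. Fix $w\ge10$ and define
\[
k=\pi/w\,,\qquad \chi_w=\chi_0-21k^2>0\,,\qquad \omega=\frac{\chi_w\,t_0}{t_0+w+1}\ge\frac{\chi_w}{w+2}\,.
\]
Let $\beta(t)=\sin k(t-t_0-1)$ on $[t_0+1,t_0+w+1]$, and $\beta=0$ elsewhere. Then
\[
\beta(t+s)+\beta(t-s)-2\beta(t)\ge-k^2s^2\beta(t)\,.
\]
For $s\le w$ this holds because $\beta$ lies above the sine on the two adjacent half periods. For $s>w$ it holds because $k^2s^2>2$.

On $\phi=e^{-(t-t_0)/2}\beta$ the adjoint BFKL operator gives
\[
\int_t^\infty\!\phi+L\phi=e^{-(t-t_0)/2}\Big\{\chi_0\beta+\int_0^\infty ds\,\frac{\beta(t+s)+\beta(t-s)-2\beta(t)}{2\sinh(s/2)}\Big\}\,.
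\]
Separate $k^2e^{-s/2}$ from the kernel and apply the previous inequality to the rest, which is positive. The second moment of the kernel is $14\zeta(3)$, and $14\zeta(3)+4<21$. The braces are therefore at least $\chi_w\beta+k^2\int e^{-|t-t'|/2}\beta(t')dt'$, so
\begin{equation}
\int_t^\infty\!\phi+L\phi\ge\chi_w\phi+c\min(1,e^{t_0-t})\,.
\label{test}
\end{equation}
Put $M=M_{t_0}$ and $m=J_\omega M$. By (\ref{eq}) and (\ref{test}), the function $A(y)=\int\phi u\,dt/\e$ obeys $A'\ge\omega A+cM$. Consequently
\begin{equation}
m\le C_1\,U(y,t_0+w+1)\le CM\,.
\label{m}
\end{equation}

To carry this to larger $t$, take $w_1\ge w+2$ and $K\ge1$, to be chosen below. Set
\[
t_w=t_0+w_1\,,\qquad f=Ku-J_\omega u\,,\qquad E=KU-J_\omega U\,,
\]
\[
d(y)=\sup_{t\ge t_w}e^{-2(t-t_w)/3}\max(-E,0)\,.
\]
The function $d$ is finite and continuous. Choose $\kappa\in(0,1)$, depending only on $w$, with $\ell(\kappa)\le\omega$.

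The function $f$ solves (\ref{eq}), and we apply (\ref{cut}) to it with $\tau=t_0+1$. By (\ref{R}) and (\ref{m}) its remainder is at most $CKe^{t_0-t}M$ in modulus. For $t\le t_w$ we have $E\ge-e^{w_1}m$. Thus
\[
\partial_y(\theta f)\ge\e\,\big[L(\theta f)-Be^{-\kappa(t-t_0)}M-e^{2(t-t_w)/3}d\,\big]\,,\qquad B=C_2(K+e^{2w_1})\,,
\]
where $C_2$ depends only on $w$. Since $\ell(\kappa)\le\omega$ and $\ell(2/3)<2$, comparison gives
\[
\theta f\ge-Be^{-\kappa(t-t_0)}m-e^{2(t-t_w)/3}J_2d\,.
\]
Integrating from $t_w$ and using (\ref{m}), we get for $t\ge t_w$
\[
E\ge\Big(\frac K{C_1}-e^{w_1}-\frac B\kappa e^{-\kappa w_1}\Big)m-\frac32\,e^{2(t-t_w)/3}J_2d\,.
\]
Choose $w_1$ so that $C_2e^{-\kappa w_1}/\kappa\le1/(2C_1)$, and then $K$ so that the bracket is positive. Then $d\le\frac32J_2d$, and $d=0$ by Gronwall's inequality. We have proved that
\begin{equation}
JU\le J_\omega U\le KU\qquad\text{for }t\ge t_0+w_1\,,
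\label{grY}
\end{equation}
where $K$ and $w_1$ depend only on $w$.

\medskip\noindent{\it Growth with virtuality.}
Let $\tau\ge t_0+w_1$, and let $0<\gamma\le1/2$ satisfy $\e(\tau)\chi(\gamma)\le\omega$. By (\ref{cut}) and (\ref{R}),
\[
\partial_yv\le\e\Big[\int_{-\infty}^tv+Lv+CU(y,\tau+1)\Big]\,.
\]
The function $C\e(\tau)e^{\gamma(t-\tau)}J_\omega U(y,\tau+1)$ obeys the reverse inequality, so it bounds $v$. We then use (\ref{grY}) to remove $J_\omega$.

Now fix $\rho>1$ and $0<\gamma\le1/2$ with $\chi(\gamma)<\rho\chi_0$. Choose $w$ large and then $T$ large. Both conditions on $\tau$ then hold for $\tau=t-1$ throughout the region
\begin{equation}
t\ge\max(\rho t_0,T)\,.
\label{reg}
\end{equation}
In this region we obtain, for $s\ge0$,
\begin{equation}
u(y,t+s)\le C\e(t)\,e^{\gamma s}\,U(y,t)\,,\qquad U(y,t+s)\le Ce^{\gamma s}\,U(y,t)\,.
\label{grt}
\end{equation}
The value $\gamma=1/2$ is allowed for every $\rho>1$.

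\medskip\noindent{\it Derivatives.}
The third estimate states that for every $\rho>1$ and $k\ge1$, in a region (\ref{reg}),
\begin{equation}
|U_k|\le C\e^kU\,,\qquad U_k\ge-CU/t\,.
\label{der}
\end{equation}
For $k=1$ it follows from (\ref{grt}) and $u\ge0$. Assume it up to order $k$, with $(1+\rho)/2$ in place of $\rho$. Fix $t_*$ in (\ref{reg}), write $\e_*=\e(t_*)$, and place the step at $\tau=t_*-\sqrt{t_*}$. For large $T$ the hypothesis applies to all $t\ge\tau$, and we may assume $\e(\tau)\chi_0\le\omega$. On a bounded range of $y$ define
\[
W=\big[U(y,t_*)+\delta e^{2\omega y}\big]\cosh\frac{t-t_*}2\,,\qquad \|g\|=\sup_{y,\;t\ge\tau}\frac{|g|}W\,.
\]
The term with $\delta>0$ only ensures that the norms are finite, and we let $\delta\to0$ at the end. By (\ref{grY}) and (\ref{grt}) we have $J_\omega W\le CW$ and $U\le CW$. If $g$ is smooth and vanishes for $t\le\tau$, then $\|Lg\|\le C\|\partial_tg\|$, because $\int s\nu(s)e^{s/2}ds$ converges.

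Multiply (\ref{cut}) by $t$ and differentiate $k$ times. For $p=v^{(k)}+kv^{(k-1)}/t$ this gives
\begin{equation}
\partial_yp=\e\,(Lp+g)\,,\qquad g=\theta U_k+\tilde R-kL\big(v^{(k-1)}/t\big)\,,
\label{p}
\end{equation}
where $\tilde R=(\theta U)^{(k)}-\theta U_k+R^{(k)}$.

The kernel of $R$ is smooth up to the diagonal from either side. Its derivatives are $O(e^{-|t-t'|})$ and vanish for $t,t'\ge\tau+1$. So $\tilde R$ consists of an integral bounded as in (\ref{R}), and of local terms on $[\tau,\tau+1]$ which contain only $U_j$ with $j\le k$. The hypothesis and (\ref{grt}) give $|\tilde R|\le Ce^{\tau-t}U(y,t_*)$. Therefore
\[
\|\tilde R\|\le Ce^{-\sqrt{t_*}/2}\,,\qquad \|\theta U_k\|+\|v^{(k-1)}\|\le C\e_*^k\,,
\]
\[
\|L(v^{(k-1)}/t)\|\le C\big(\|v^{(k)}\|+\e_*^k\big)/t_*\,.
\]
Here we used that $1/t_*\le\e_*$, so that $e^{-\sqrt{t_*}/2}$ is bounded by a multiple of any power of $\e_*$.

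We have $LW=\ell(1/2)W$ and $\e(\tau)\ell(1/2)\le\omega$. Comparison then shows that $\pm g\le aW$, with $a\ge0$, implies $\pm p\le a\e(\tau)J_\omega W\le Ca\e_*W$. Hence
\[
\|v^{(k)}\|\le C\e_*^{k+1}+C\|v^{(k)}\|/t_*\,,
\]
and the last term is absorbed for large $T$. Moreover $-g\le CW/t_*$ by the second part of the hypothesis, so $-v^{(k)}\le CW/t_*$. At $t=t_*$ we have $v^{(k)}=U_{k+1}$, which completes the induction.

With the same step, the part $(1-\theta)u$ contributes $O(e^{-\sqrt{t_*}})U$ to $\partial_t^kLu$ at $t_*$. In $Lv^{(k)}$ we use Taylor's formula and the bounds $\|v^{(j)}\|\le C\e_*^{j+1}$. For all $k,n\ge0$ we get, in a region (\ref{reg}),
\begin{equation}
\partial_t^kLu=\sum_{j=1}^n2\zeta(2j+1)\,U_{k+2j+1}+O(\e^{k+2n+3})\,U\,.
\label{taylor}
\end{equation}

\section{Structure function and its DLLA limit}

We now apply these estimates to $F_2$. With $t=\ln(Q^2/\Lambda^2)$, the dipole formula \cite{nz} reads
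\begin{equation}
F_2(Y,t)=\int ds\,\Phi(s)\,u(Y,t-s)=\int ds\,\Phi'(s)\,U(Y,t-s)\,.
\label{F2}
\end{equation}
Here $s=\ln Q^2r^2$, and $\Phi>0$ is the squared photon wave function, integrated over the momentum fraction and multiplied by $Q^2r^4/4\pi\alpha_{e.m.}$. For massless quarks its known Mellin transform gives
\[
h(\gamma)\equiv\int ds\,\Phi'(s)e^{-\gamma s}\propto
\frac{(2+3\gamma-3\gamma^2)\,\Gamma^2(1+\gamma)\,\Gamma^4(2-\gamma)}{4^\gamma(1-\gamma)\,\Gamma(2+2\gamma)\,\Gamma(4-2\gamma)}\,.
\]
This function is positive on $[0,1/2]$. It is analytic for $|{\rm Re}\,\gamma|<1$ and decays exponentially in the imaginary direction. Thus $|\Phi'(s)|\le Ce^{-3|s|/4}$ and $\Phi(\infty)=h(0)>0$, which implies $F_2\ge cU$.

Let $s_0=(t-t_0)/2$, and let $H=\int_{s>s_0}\Phi'(s)u(t-s)ds$ be the part of $\partial_tF_2$ due to dipoles larger than $(QQ_0)^{-1/2}$. It is power suppressed, $|H|\le C(Q_0/Q)^{3/4}F_2$. We define the correction $\Delta_2$ to the DLLA equation for $F_2$ by
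\begin{equation}
\partial_Y(\partial_tF_2-H)=\ab\,(1+\Delta_2)\,F_2\,.
\label{D2}
\end{equation}
From (\ref{Delta}) and (\ref{F2}),
\begin{equation}
\Delta_2F_2=\int_{s<s_0}\!ds\,\Phi'(s)\,\frac{s+t\Delta(t-s)}{t-s}\,U(t-s)-\int_{s>s_0}\!ds\,\Phi'(s)\,U(t-s)\,.
\label{D2b}
\end{equation}

\medskip\noindent{\it A bound valid for all $x$.}
Take $k=n=0$ in (\ref{taylor}) and insert the result in (\ref{D2b}). We find that there are absolute constants $C$ and $T$ such that, for every admissible solution and every $Y$,
\begin{equation}
\boxed{\;|\Delta|\le C\Big(\frac{t_0}t\Big)^3\,,\qquad |\Delta_2|\le C\Big(\frac{t_0}t\Big)^3+\frac Ct\,,\qquad t\ge Tt_0\,.\;}
\label{main1}
\end{equation}
The term $C/t$ comes from the running of the coupling across the photon wave function, and is present also in DLLA evolution.

This local bound can be integrated. Choose $Q_1$ with $t_1=\ln(Q_1^2/\Lambda^2)\ge Tt_0$. Let $u^D$ equal $u$ for $t\le t_1$, and continue it to $t>t_1$ by the DLLA equation with $u^D(0,t)=0$. In terms of $S=t_0J=b^{-1}\int_0^YdY'$,
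\[
U^D(Y,t)=e^{S\ln(t/t_1)}\,U(Y,t_1)\,.
\]
This evolution operator is positive. The exact equation is $u=\e J[(1+\Delta)U]$, so (\ref{grY}) and (\ref{main1}) give
\[
|\partial_tU-SU/t|\le C\e^4U\,.
\]
It follows that $|\ln(U/U^D)|\le C\int_{t_1}^\infty\e^4dt$. Since $u^D=\e JU^D$, a bound of the same form holds for $u/u^D$, after enlarging $T$ so that $|\Delta|\le1/2$. The weight $\Phi$ is positive, so
\begin{equation}
\boxed{\;\big|\ln(F_2/F_2^D)\big|\le C\,t_0^4/t_1^3\qquad\text{for all $x$ and all $Q^2$}.\;}
\label{main2}
\end{equation}
The same holds for any observable which is an integral of $\sigma$ with a non-negative weight. This includes $F_L$ and the heavy quark structure functions.

The argument extends to all orders. Differentiating $tu=S(U+Lu)$, we get
\[
U_{k+1}=t^{-1}\big[(S-k)\,U_k+S\,\partial_t^kLu\big]\,.
\]
By (\ref{grY}) and (\ref{der}), each factor $1/t$ or $S/t$ counts as one power of $\e$, and $U_k$ counts as $k$ powers. Insert (\ref{taylor}) and substitute repeatedly. Each substitution either lowers $k$ at fixed total order or raises the total order. Up to any given order the process therefore ends. For each $n\ge3$ and $t\ge T_nt_0$ we obtain, uniformly in $x$ and in the input,
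\begin{equation}
\partial_tU=\frac St\Big[U+\sum_{j=3}^n\frac{P_j(S)}{t^j}\,U+O(\e^{n+1})\,U\Big]\,.
\label{allorders}
\end{equation}
The $P_j$ are universal polynomials of degree at most $j$, starting with $P_3=2\zeta(3)S(S-1)(S-2)$. In moment space this term agrees with the expansion of Thorne \cite{thorne}. What is new in (\ref{allorders}) is the remainder, which needs no condition on $\alpha_s\ln(1/x)$.

\medskip\noindent{\it Local anomalous dimensions.}
To find the optimal bound we pass to weak coupling. Consider any sequence of admissible solutions, and of points with $U>0$, such that
\begin{equation}
t_0\to\infty\,,\qquad \frac t{t_0}=\frac{\alpha_s(Q_0^2)}{\alpha_s(Q^2)}\to\rho>1\,,\qquad \frac y{t_0}=b\,\ab^2(t_0)\,Y\to\eta\in[0,\infty]\,.
\label{lim}
\end{equation}
For $0\le z\le1/\chi_0$ let $\gamma(z)\in[0,1/2]$ solve $1/\chi(\gamma)=z$. Let $\gamma_\rho=\gamma(1/\rho\chi_0)$, so that $\chi(\gamma_\rho)=\rho\chi_0$.

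By (\ref{grY}), (\ref{grt}) and (\ref{der}), all derivatives of the functions
\[
\varphi_n(s)=J^nU(y,t+s)/U(y,t)
\]
are bounded on compact sets, and their negative parts tend to zero. Along a subsequence every $\varphi_n$ converges with all its derivatives. The limits have non-negative derivatives of all orders on the real line. Bernstein's theorem \cite{widder} states that such a function has the form $\int_{[0,\infty)}e^{\gamma s}d\mu_n(\gamma)$, with $\mu_n$ a positive measure. By (\ref{grt}) the support of $\mu_n$ lies in $[0,\gamma_\rho]$.

The limit may be taken inside all our integrals over $s$. Above the scale $t-s_0$ the integrands are dominated by (\ref{grt}) and (\ref{der}). Below it $u$ is non-negative with integral at most $U$, and the kernels are exponentially small.

In the limit, $J^nu=\e J^{n+1}(U+Lu)$ becomes $\rho\gamma\,\mu_n=\gamma\chi(\gamma)\,\mu_{n+1}$. Since $\gamma\chi(\gamma)\ge1$, this determines all $\mu_n$ from the probability measure $\mu=\mu_0$:
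\begin{equation}
\frac{J^nU_k(y,t+s)}{U(y,t)}\to\int z^n\gamma^ke^{\gamma s}\,d\mu\,,\qquad z=\frac\rho{\chi(\gamma)}\le\frac1{\chi_0}\,.
\label{prof}
\end{equation}
Locally the solution is a positive mixture of BFKL modes, each growing as $e^{y/z}$. From (\ref{D2b}) we get
\begin{equation}
\Delta\to\int(\gamma\chi-1)\,d\mu\,,\qquad \Delta_2\to\frac{\int h\,(\gamma\chi-1)\,d\mu}{\int h\,d\mu}\,.
\label{avg}
\end{equation}
The function $\gamma\chi-1=\gamma\ell(\gamma)$ increases from zero. It remains to find which modes can occur.

\medskip\noindent{\it Dependence on $x$.}
Define
\begin{equation}
\bar\eta(z,\rho)=\int_1^\rho\frac{\rho'\,d\rho'}{|\chi'(\gamma(z/\rho'))|}=z^2\int_{\gamma(z/\rho)}^{\gamma(z)}\chi(\gamma)\,d\gamma\,.
\label{eta}
\end{equation}
This is the rapidity needed to go from $t_0$ to $\rho t_0$ along the known semiclassical trajectory; see Eq.~(39) of \cite{ccss}. By convexity of $\chi$ it increases strictly with $z$. Let $z_\eta$ be the largest $z\le1/\chi_0$ with $\bar\eta(z,\rho)\le\eta$. We show that $\mu$ is supported in $z\le z_\eta$. Only finite $\eta$ needs a proof. As in the Li--Yau inequality \cite{liyau}, the idea is to apply the comparison principle to a suitable combination built from the solution.

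Let $G(q,z)=\sum_{n\ge1}A_n(q)z^n$ be a finite sum. We take the $A_n$ smooth, zero for $q\le1$, and with $A_n'$ and $A_n''$ bounded. With $q=t/t_0$, put
\[
{\cal U}=yU-t_0\,G(q,J)\,U\,,\qquad p=\partial_t{\cal U}\,,\qquad {\cal D}=q\,\partial_yp-{\cal U}-Lp\,.
\]
Using (\ref{eq}) for $u$ and for $J^nu$, we find the identity
\begin{equation}
{\cal D}=qu-\sum_n\Big\{qA_n'J^{n-1}U+t_0[A_n,L]J^nu-L(A_n'J^nU)\Big\}\,.
\label{calD}
\end{equation}
The commutator acts as
\[
t_0[A,L]f=-t_0\int_{-\infty}^\infty ds\,\nu(|s|)\,[A(q+s/t_0)-A(q)]\,f(t+s)\,.
\]
Consider any limit of the type (\ref{lim}) with $t/t_0\to q>1$. By (\ref{prof}), the braces in (\ref{calD}), divided by $U$, tend to the $\mu$ average of
\[
A_n'z^n(\chi-\gamma\ell'-\ell)=A_n'z^n\gamma|\chi'|\,.
\]
Writing $\partial_qG=zg$, we get
\begin{equation}
\frac{\cal D}U\to q\int\frac{\gamma|\chi'|}\chi\,\big[g_0(q,z)-g(q,z)\big]\,d\mu\,,\qquad g_0=\frac\chi{|\chi'|}\bigg|_{\gamma=\gamma(z/q)}.
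\label{Dlim}
\end{equation}
On compact subsets of $q>1$, $0\le z\le1/\chi_0$, the function $g_0\ge0$ is continuous. The factor $\gamma|\chi'|/\chi$, which equals $1$ at $\gamma=0$, is bounded away from zero there.

Fix a small $\delta>0$ and choose $g=-\delta\,\xi_1(q)+\xi_2(q)\,\tilde g(q,z)$ as follows.
\begin{itemize}
\item $\xi_1$ rises smoothly from $0$ at $q=1$ to $1$ at $q=1+\delta$.
\item $\xi_2$ is smooth, lies between $0$ and $1$, is supported in $(1+\delta,\rho+1)$, and equals $1$ on $[1+2\delta,\rho]$.
\item $\tilde g$ is a polynomial within $\delta/2$ of $g_0$ on $[1+\delta,\rho+1]\times[0,1/\chi_0]$.
\end{itemize}
Then $p=0$ at $y=0$. For $q\le1+\delta$ we have $p\ge0$, because there $G$ and $\partial_qG$ are non-positive multiples of $z$. For $q\ge1+\delta$ we have $g\le g_0-\delta/2$.

For $q\ge\rho+1$, Eqs.~(\ref{calD}), (\ref{grY}) and (\ref{grt}) give ${\cal D}\ge(\delta q-C_G)U$, where $C_G$ depends only on $G$. So ${\cal D}\ge0$ beyond a fixed value of $q$. On the remaining compact range of $q\ge1+\delta$, the limit (\ref{Dlim}) is strictly positive. Hence ${\cal D}\ge0$ there too, for all solutions and all $y$, once $t_0$ is large. Otherwise a sequence of counterexamples would contradict (\ref{Dlim}).

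Comparison, applied to $-p$, now gives $p\ge0$ and thus ${\cal U}\ge0$. We apply this to the admissible solutions $J^nu$ and take the limit (\ref{lim}). The result is $\int z^n[G(\rho,z)-\eta]\,d\mu\le0$. Since $zg_0=q/|\chi'|$, the function $G(\rho,z)$ tends to $\bar\eta(z,\rho)$, uniformly in $z$, as $\delta\to0$. Therefore
\[
\int z^n\,[\bar\eta(z,\rho)-\eta]\,d\mu\le0\qquad\text{for all }n\ge0\,.
\]
As $n\to\infty$ the weight $z^n$ selects the top of the support of $\mu$. So this support lies in $z\le z_\eta$.

\medskip\noindent{\it Every allowed mode occurs.}
Continue $\e(t)$ smoothly and monotonically to a constant for $t\le t_0-2$, with derivatives bounded uniformly in $t_0$. Solve (\ref{eq}) on the whole line, starting from a non-negative smooth bump of fixed shape in $[t_0-1,t_0]$. On $e^{-t/2}u$ the BFKL operator is the Fourier multiplier $\chi(1/2+i\kappa)\le\chi_0$, whose derivatives are bounded. The usual energy estimates therefore give a solution in every Sobolev space.

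The comparison argument also works on the whole line, with $e^{t/4}$ added to $e^{3t/4}$ in the barrier. It gives
\[
0\le u\le C\exp\big[\chi_0\,y\max\e+(t-t_0)/2\big]\,,\qquad \max\e\to1\,.
\]
In particular $u$ is admissible. Take the test function (\ref{test}) with $w=10$, shifted to the left by $3$. Then $A(y)$ is increasing and $A(0)\ge c$, so $U(y,t_0+8)\ge c$.

Fix $\lambda>\chi_0$ and consider the admissible solution $J_\lambda u$. For large $t_0$ the function
\[
B_\lambda(y,t)=e^{-\lambda y}J_\lambda U=\int_0^ye^{-\lambda y'}U(y',t)\,dy'
\]
increases in $y$ to a finite limit. Monotonicity gives $J^nJ_\lambda U\le\lambda^{-n}J_\lambda U$, so the measure $\mu$ of this solution lies in $z\le1/\lambda$. Suppose that
\begin{equation}
B_\lambda(y-\sqrt{t_0},t)/B_\lambda(y,t)\to1\,.
\label{flat}
\end{equation}
Then $JJ_\lambda U/J_\lambda U\to1/\lambda$, and by (\ref{prof}) $\mu$ is the point mass at $z=1/\lambda$.

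Condition (\ref{flat}) holds if we first let $y\to\infty$. Hence $\partial_t\ln B_\lambda(\infty,qt_0)\to\gamma(1/\lambda q)$ for each $q>1$. By (\ref{grt}) this convergence is bounded for $q\ge1+\delta$. At $q=1+\delta$ we have $c\le B_\lambda(\infty,qt_0)\le Ce^{\delta t_0/2}$. Integrating in $t$ and letting $\delta\to0$, we get
\[
\frac1{t_0}\ln B_\lambda(\infty,\rho t_0)\to I(\lambda)=\int_1^\rho\gamma(1/\lambda q)\,dq\,,\qquad I'(\lambda)=-\bar\eta(1/\lambda,\rho)\,.
\]
For $\chi_0<\lambda'<\lambda$ we also have $B_\lambda(\infty,t)-B_\lambda(y,t)\le e^{-(\lambda-\lambda')y}B_{\lambda'}(\infty,t)$. At $t=\rho t_0$ this gives
\[
1-\frac{B_\lambda(y,t)}{B_\lambda(\infty,t)}\le\exp\Big\{-(\lambda-\lambda')\,y+t_0\,[I(\lambda')-I(\lambda)+o(1)]\Big\}\,.
\]
Let $y/t_0\to\eta>\bar\eta(1/\lambda,\rho)$ and take $\lambda'$ close to $\lambda$. The right-hand side then tends to zero, so (\ref{flat}) holds. Every point mass with $0<z<z_\eta$ is thus realized.

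The set of limit values of $\Delta$, or of $\Delta_2$, is closed by a diagonal argument. Combining the last two steps with (\ref{avg}), we conclude that in the limit (\ref{lim}) both sets are exactly
\begin{equation}
\boxed{\;\big[\,0\,,\;\gamma_{\max}\,\chi(\gamma_{\max})-1\,\big]\,,\qquad \gamma_{\max}=\gamma(z_\eta/\rho)\,.\;}
\label{main3}
\end{equation}

\section{Results and Conclusions}

In this section we discuss what (\ref{main1}), (\ref{main2}) and (\ref{main3}) imply for the transition between the two dynamics.

Equation (\ref{main3}) gives the largest possible BFKL correction at each point of the $(x,Q^2)$ plane, and contains no fitted parameter. For small $\eta$ the largest correction is $2\zeta(3)(\eta/\ln\rho)^{3/2}\rho^{-3}$ to leading order. It grows as $x$ decreases, until
\[
b\,\ab^2(t_0)\ln\frac{x_0}x=\frac1{\chi_0^2}\int_{\gamma_\rho}^{1/2}\chi(\gamma)\,d\gamma\,.
\]
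Beyond this line it no longer depends on $x$. Its value is then $\gamma_\rho\chi(\gamma_\rho)-1$, which can be given in closed form at several points:
\begin{center}
\begin{tabular}{c|c|l}
$\rho=\alpha_s(Q_0^2)/\alpha_s(Q^2)$ & $\gamma_\rho$ & largest correction, for any $x$ and any input\\ \hline
$\to1$ & $1/2$ & $2\ln2-1\approx38.6\%$\\
$3\ln3/(4\ln2)\approx1.19$ & $1/3$ & $\ln3-1\approx9.9\%$\\
$3/2$ & $1/4$ & $\frac32\ln2-1\approx4.0\%$\\
$1+3\ln3/(4\ln2)\approx2.19$ & $1/6$ & $\frac23\ln2+\frac12\ln3-1\approx1.1\%$
\end{tabular}
\end{center}
At large $\rho$ it behaves as $2\zeta(3)(4\ln2)^{-3}\rho^{-3}\approx0.113\,\rho^{-3}$. The power $3$ in (\ref{main1}) therefore cannot be improved.

These results sharpen both findings of \cite{gg}. With fixed coupling, the standard saddle point tends to $\gamma=1/2$ as $x\to0$ at every $Q^2$, so $\Delta\to2\ln2-1$. A threshold such as $150$ GeV$^2$ can then refer only to a limited range of $x$. With running coupling there is a true threshold in $Q^2$: for any prescribed accuracy, the DLLA equation holds above it at all $x$ and for all inputs. In particular it holds on both sides of the line found in \cite{nzz}, and beyond the diffusion limit of \cite{ope}.

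The poor sensitivity of $F_2$ also becomes a quantitative statement. At fixed $Q_0$, Eq.~(\ref{main2}) shows that every admissible BFKL solution is reproduced by DLLA evolution from $Q_1$, with a positive input, to relative accuracy $O(\alpha_s^3(Q_1^2))$. Smaller values of $x$ do not change this accuracy. Neither does the addition of $F_L$ or of heavy quark data.

The initial condition may include a colour transparency tail $u(0,t)=a\,\e(t)$ for $t>t_0$, with any $a\ge0$. Indeed, our bounds on $\Delta$ are derived in the same way if a non-negative continuous function of $y$ is added to $U$ and to $M_\tau$. Extend the solution by zero to $y<0$ and average it over $y$ with a narrow smooth weight. This turns the tail into such a term, supported near $y=0$. The bounds are uniform, so they survive when the averaging is removed.

Our results have three limitations. First, they are proved for the leading-logarithmic kernel with the one-loop parent dipole coupling. Next-to-leading corrections are not included, and at HERA scales they can exceed the effects bounded here. Second, the evolution is assumed linear for $r<1/Q_0$, which excludes values of $x$ where saturation reaches such sizes. Third, we have not computed the constants $C$ and $T$, nor the rate at which the limit (\ref{main3}) is approached. The table is therefore an asymptotic statement, and we have made no comparison with data.

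Within this setting, positivity alone fixes the region where the DLLA limit is valid. Leading-logarithmic BFKL effects in the evolution of $F_2$ can be sizeable only while $\alpha_s(Q^2)$ is comparable to its value at the input scale, and at weak coupling their largest size is given by (\ref{main3}).

\end{document}
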